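# Large deviations for sparse Wigner matrices: small degrees and Gaussian tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the normalised adjacency matrix of an Erdős–Rényi graph with $n$ vertices, mean degree $d$ and i.i.d. edge weights, where $1\ll d\ll n$. Augeri proved a large deviation principle at speed $nd$ for its spectral distribution when the weights are bounded and $d\gg\log n$. She left open the cases of smaller degrees and of unbounded sub-Gaussian weights.

We show that, contrary to what was expected, her rate function is valid for every diverging $d$. For weights with Gaussian tails we prove the principle both for $d\ll\log n$ and for $d\gg\log n$, and the two rate functions differ. Each combines a change of variance profile with a network of large entries. Below $\log n$ this network acts only through special symmetric words, so only symmetric laws have finite rate. Above $\log n$ every centred law of finite variance has finite rate.

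**Key words and phrases.** Empirical spectral distribution, large deviations, sparse Wigner matrix, special symmetric partition, variance profile, universal cover.

**AMS Subject Classifications.** Primary 60B20; Secondary 60F10, 05C80.

## 1 Introduction

For a real symmetric $n\times n$ matrix $H$, let $\mu_H$ be its empirical spectral distribution (ESD), which puts mass $1/n$ at each eigenvalue. We write $\beta_k(\mu)$ for the $k$th moment of $\mu$, and $\sigma_t$ for the semicircle law of variance $t$. Large deviation principles (LDP) are for the weak topology, with the terminology of [7].

Let $(A_{ij})_{i<j}$ be independent copies of a real random variable $A$. Let $(\xi_{ij})_{i<j}$ be Bernoulli($p$) variables, independent of each other and of the $A_{ij}$. Put $d=np$. The *sparse Wigner matrix* $X=X_n$ is given by
$$X_{ij}=X_{ji}=\xi_{ij}A_{ij}/\sqrt d\quad(i<j),\qquad X_{ii}=0 .$$
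If $\mathbb EA^2=1$, $p\to0$ and $d\to\infty$, then $\mu_X$ converges to $\sigma_1$. We ask how likely it is to be near some other law.

Four earlier results frame the question. The first concerns typical behaviour.

**Result 1.1** (Bose, Saha, Sen and Sen [6]). Suppose a symmetric matrix has independent entries whose $2k$th moments, multiplied by $n$, converge uniformly to profiles $g_{2k}$ on $[0,1]^2$. Under conditions on the odd moments and on the growth of $g_{2k}$, its ESD converges. The $2k$th moment of the limit is a sum over the set $SS(2k)$ of special symmetric words. Each word contributes an integral along a tree, in which an edge traversed $2j$ times carries $g_{2j}$.

This unifies, among others, the limit theorems of Zakharevich [9] and Zhu [10]. For large deviations, the Gaussian ensembles were treated by Ben Arous and Guionnet [3]. The next two results cover heavy tails and bounded mean degree.

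**Result 1.2** (Bordenave and Caputo [4]). Let $p=1$, and let the tails of $A$ behave like $e^{-ct^\alpha}$ with $0<\alpha<2$. Then the ESD satisfies an LDP with speed $n^{1+\alpha/2}$. The rate is finite only at free convolutions $\nu\boxplus\sigma_1$.

**Result 1.3** (Bordenave and Caputo [5]). For Erdős–Rényi graphs with fixed $d$, the empirical neighbourhood distribution, and hence the ESD, satisfies an LDP with speed $n$.

The closest result to ours uses the functions
$$L(\theta)=\mathbb Ee^{\theta A^2}-1,\qquad h(w)=\sup_{\theta\in\mathbb R}\{\theta w-L(\theta)\}.$$

**Result 1.4** (Augeri [2]). Let $A$ be bounded and centred with variance one, or let $A\equiv1$. If $p\to0$ and $d/\log n\to\infty$, then $\mu_X$ satisfies an LDP with speed $nd$ and good rate function
$$I_L(\mu)=\inf\Big\{\tfrac12\int_{[0,1]^2}h(W):\ \upsilon_W=\mu\Big\}.$$
Here $W$ ranges over integrable symmetric nonnegative kernels, and $\upsilon_W$ is the law given by the quadratic vector equation with variance profile $W$.

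Two problems are raised in items 3 and 4 of the remark that closes Section 1.1 of [2].

1. What happens for $1\ll d\lesssim\log n$, between Results 1.3 and 1.4? The expectation stated there is that $I_L$ is no longer the rate function.
2. What happens for unbounded sub-Gaussian $A$? The prediction is that large entries, as in Result 1.2, coexist with changes of the variance profile.

Theorem 2.1 settles the first problem: the rate function is still $I_L$. It also settles the second for weights with a tail exponent, and shows that the answer changes at $d\asymp\log n$. For Gaussian tails inside that critical window we obtain upper and lower bounds, but no LDP.

The language of special symmetric words comes from [6]. One keeps every circuit that traces a tree, however often it repeats an edge. Under a large deviation some entries have order one, so repeated edges do contribute. For $d\ll\log n$ we show that tree circuits determine the spectrum even on events of probability $e^{-O(nd)}$.

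We also borrow from [4] the splitting into small and large entries. From [2] we borrow the plan of comparing the ESD with the solution of a self-consistent equation whose coefficients are the squared entries.

Section 2 states the results. Section 3 contains the deterministic lemmas on words and trees, and Section 4 the proofs. In Section 5 we return to Results 1.1–1.4.

## 2 Main results

**Assumption A.**

(i) $p\to0$ and $d=np\to\infty$.

(ii) $\mathbb EA^2=1$, and for some $a\in(0,\infty]$,
$$\lim_{t\to\infty}t^{-2}\log\mathbb P(A>t)=\lim_{t\to\infty}t^{-2}\log\mathbb P(A<-t)=-a .$$

Bounded weights have $a=\infty$, and standard Gaussian weights have $a=1/2$. We do not require $A$ to be centred.

The function $L$ is finite for $\theta<a$ and infinite for $\theta>a$. On $[0,\infty)$ the function $h$ is convex and continuous, and it vanishes only at $1$. By Jensen's inequality and the domain of $L$,
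$$h(w)\le w\log w-w+1,\qquad h(w+x)\le h(w)+ax\quad(x>0).\tag{2.1}$$
In particular $h(0)\le1$.

**Definition 2.1.** A *model* of size $m$ is a pair $(B,W)$ of real symmetric $m\times m$ matrices, where $B$ has zero diagonal and $W$ has nonnegative entries. Its cost is
$$\operatorname{cost}(B,W)=\frac1{2m^2}\sum_{i,j}h(W_{ij})+\frac a{2m}\operatorname{Tr}B^2,$$
with $\infty\cdot0=0$.

We view $B$ as a weighted graph on $\{1,\dots,m\}$ whose edges are its nonzero entries. Its *universal cover* $\tilde B_i$ is the tree of non-backtracking paths starting at $i$. Each path is labelled by its endpoint, and edges inherit their weights from $B$.

**Definition 2.2.** Build a rooted weighted graph $\mathcal G_i$ as follows. Start with a copy of $B$ rooted at $i$. To each vertex, with label $j$ say, attach $m$ new copies of $B$. The $k$th of these is rooted at $k$, and its root is joined to the given vertex by an edge of weight $\sqrt{W_{jk}/m}$. Repeat this indefinitely at all new vertices.

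Build a tree $\mathcal T_i$ in the same way, always using $\tilde B_k$ in place of a copy of $B$ rooted at $k$.

The weighted adjacency operators of these graphs are bounded. Let $\mu_{B,W}$ be the average over $i$ of the spectral measure of $\mathcal G_i$ at its root. Let $\mu^\circ_{B,W}$ be the same average for $\mathcal T_i$.

We metrise weak convergence by $\rho(\mu,\nu)=\sup_f|\int f\,d\mu-\int f\,d\nu|$, where $f$ ranges over $1$-Lipschitz functions of total variation at most one. Define
$$I(\mu)=\lim_{\varepsilon\downarrow0}\inf\{\operatorname{cost}(B,W):\rho(\mu_{B,W},\mu)<\varepsilon\},$$
$$I^\circ(\mu)=\lim_{\varepsilon\downarrow0}\inf\{\operatorname{cost}(B,W):\rho(\mu^\circ_{B,W},\mu)<\varepsilon\},$$
where the infima run over models of all sizes. Let $I_{\rm prof}$ be defined like $I$, using only models with $B=0$. All three functions are lower semicontinuous, and they coincide when $a=\infty$.

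**Theorem 2.1.** *Under Assumption A, $\mu_X$ satisfies an LDP with speed $nd$ and good rate function*

*(a) $I_{\rm prof}$, if $a=\infty$;*

*(b) $I^\circ$, if $a<\infty$ and $d/\log n\to0$;*

*(c) $I$, if $a<\infty$ and $d/\log n\to\infty$.*

*Under Assumption A alone, the upper bound of the LDP holds with $I$ and the lower bound holds with $I^\circ$.*

Part (a) places no further condition on $d$. When $a<\infty$ the three functions are distinct, as the corollary shows.

**Corollary 2.1.** *Let $a<\infty$.*

*(i) $I^\circ(\mu)<\infty$ if and only if $\mu$ is symmetric and $\beta_2(\mu)<\infty$.*

*(ii) $I(\mu)<\infty$ if and only if $\beta_2(\mu)<\infty$ and $\beta_1(\mu)=0$.*

*(iii) $I_{\rm prof}(\frac12\delta_{-1}+\frac12\delta_1)=\infty$.*

*(iv) For $t\ge1$, all three functions equal $h(t)/2$ at $\sigma_t$.*

## 3 Circuits, words and trees

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert–Schmidt and trace norms. The moduli of the diagonal entries of a matrix sum to at most its trace norm. For $u\in\mathbb C^m$ put $|u|_1=m^{-1}\sum_i|u_i|$. Interlacing and the Hoffman–Wielandt inequality give
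$$\rho(\mu_H,\mu_{H'})\le\min\big\{n^{-1}\operatorname{rank}(H-H'),\ n^{-1/2}\|H-H'\|_{\rm HS}\big\}.\tag{3.1}$$

A *circuit* is a closed walk. Its *word* records which steps use the same edge. The special symmetric words are exactly the words of circuits that trace a tree [6, Lemmas 3.1 and 3.3], and we may take this as their definition. A word $\omega\in SS(2k)$ determines the traced rooted tree $T_\omega$, and the number $2k_e$ of traversals of each edge $e$.

Every circuit in $\mathcal T_i$ is of this kind. So the odd moments of $\mu^\circ_{B,W}$ vanish, and
$$\beta_{2k}(\mu^\circ_{B,W})=\frac1m\sum_{i=1}^m\ \sum_{\omega\in SS(2k)}\ \sum_{\phi}\ \prod_{e\in T_\omega}\operatorname{weight}(\phi(e))^{2k_e},\tag{3.2}$$
where $\phi$ ranges over root-preserving embeddings of $T_\omega$ into $\mathcal T_i$.

Both laws of a model are centred, with second moment $m^{-1}\operatorname{Tr}B^2+m^{-2}\sum W_{ij}$. Convexity and (2.1) therefore give
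$$\operatorname{cost}(B,W)\ge\tfrac12h\big(\beta_2(\mu_{B,W})\big)=\tfrac12h\big(\beta_2(\mu^\circ_{B,W})\big).\tag{3.3}$$
Hence $\beta_2$ is bounded on the level sets of our three functions, and these sets are compact.

**Lemma 3.1.** *Given $C,\varepsilon>0$, there is $r$ with the following property. Suppose that $\sum_jB_{ij}^2\le C$ and $m^{-1}\sum_jW_{ij}\le C$ for all $i$, and that $B$ has no cycle of length at most $r$. Then $\rho(\mu_{B,W},\mu^\circ_{B,W})\le\varepsilon$.*

*Proof.* In a circuit of length $2k$ from the root of $\mathcal T_i$, pair each step away from the root with the next return along that edge. There are at most $4^k$ patterns of outward and inward steps. At each outward step, the squared weights of the available edges sum to at most $2C$. Thus (3.2) is at most $(8C)^k$, and $\mu^\circ_{B,W}$ is supported in $[-\sqrt{8C},\sqrt{8C}]$.

A circuit of length at most $r$ in $B$ traces a tree. Such circuits therefore correspond bijectively to circuits in the universal cover, with the same labels and weights. Applying this in every copy visited, we see that $\mu_{B,W}$ and $\mu^\circ_{B,W}$ have the same first $r$ moments.

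If the lemma failed, there would be counterexamples with $r\to\infty$. Along a subsequence, $\mu^\circ_{B,W}$ and all its moments would converge to those of a compactly supported law. By the method of moments $\mu_{B,W}$ would have the same limit, a contradiction. ∎

Let $z$ have imaginary part $\eta>0$, and write $s_\nu(z)=\int(z-x)^{-1}\nu(dx)$. For a vector $u$ with $\operatorname{Im}u_i\le0$ for all $i$, define
$$\Phi_{B,W}(u)_i=\Big[\big(z-B-\operatorname{Diag}(Wu/m)\big)^{-1}\Big]_{ii}.$$
The inverse has norm at most $1/\eta$. The resolvent identity, estimated in trace norm, gives
$$|\Phi_{B,W}(u)-\Phi_{B,W'}(u')|_1\le\eta^{-2}\,|Wu/m-W'u'/m|_1 .\tag{3.4}$$

Let $g_i$ and $g_i^\circ$ be the root entries of the resolvents of $\mathcal G_i$ and $\mathcal T_i$ at $z$. Taking the Schur complement onto the initial copy gives
$$g=\Phi_{B,W}(g),\qquad g_i^\circ=\big[(z-\tilde B_i-D^\circ)^{-1}\big]_{\rm root,root},\tag{3.5}$$
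where $D^\circ$ multiplies a vertex labelled $j$ by $(Wg^\circ/m)_j$. The first identity is an instance of the equation for operator-valued semicircular laws [8].

**Lemma 3.2.** *Given $C,R,\varepsilon,\eta_0>0$, there are $\delta>0$ and a finite set $\mathcal Z\subset\{\operatorname{Im}z\ge\eta_0\}$ with the following property. Let $(B,W)$ be a model in which $W$ has row averages at most $C$, and let $\nu$ be a law. Assume that $\beta_2(\nu)\le R$ and $\beta_2(\mu_{B,W})\le R$. Suppose that for each $z\in\mathcal Z$ there is a vector $u$ with*
$$\operatorname{Im}u_i\le0\ \text{ for all } i,\qquad m^{-1}\sum_iu_i=s_\nu(z),\qquad|u-\Phi_{B,W}(u)|_1\le\delta .$$
*Then $\rho(\nu,\mu_{B,W})\le\varepsilon$.*

*Proof.* We may assume $\eta_0^2\ge2C$. By (3.4) and the symmetry of $W$, the map $\Phi_{B,W}$ is $\frac12$-Lipschitz. Hence $|u-g|_1\le2\delta$, and the two Stieltjes transforms differ by at most $2\delta$ on $\mathcal Z$.

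The pairs of laws with second moments at most $R$ and distance at least $\varepsilon$ form a compact set. Each such pair has different Stieltjes transforms at some point with $\operatorname{Im}z\ge\eta_0$. A finite subcover provides $\mathcal Z$ and $\delta$. ∎

For a partition of the index set, let $\overline W$ be the matrix obtained by averaging $W$ over each product of two parts.

**Lemma 3.3.** *Given $C,R,\varepsilon>0$, there is $k$ with the following property. If $W$ has row averages at most $C$ and $\beta_2(\mu_{B,W})\le R$, then there is a partition into at most $k$ parts such that $\rho(\mu_{B,W},\mu_{B,\overline W})\le\varepsilon$ for it and for all its refinements.*

*Proof.* Take $\mathcal Z$ and $\delta$ from Lemma 3.2 with $\eta_0=1$, and put $S=W/m$. For $z\in\mathcal Z$ we have $|g_i|\le1$ and $|(Sg)_i|\le C$. Choose a partition on whose parts all these quantities oscillate by at most $\delta/(C+1)$. The number of parts needed depends only on $C$, $\delta$ and $|\mathcal Z|$.

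Let $\Pi$ average over the parts of this partition, or of a refinement. Then $\overline W/m=\Pi S\Pi$, and every coordinate of
$$\Pi S\Pi g-Sg=\Pi S(\Pi g-g)+(\Pi Sg-Sg)$$
has modulus at most $\delta$. By (3.4) and (3.5), $|g-\Phi_{B,\overline W}(g)|_1\le\delta$. Averaging preserves both the second moment and the bound on row averages, so Lemma 3.2 applies. ∎

Now fix a model of size $m$ in which $B$ has $b$ edges. Split $\{1,\dots,mN\}$ into classes $V_1,\dots,V_m$ of size $N$. A *lift* $B_\ell$ replaces each edge $\{\alpha,\beta\}$ by a perfect matching between $V_\alpha$ and $V_\beta$, with weights $B_{\alpha\beta}$ (see [1]). There are $(N!)^b$ lifts. The *trivial* lift consists of $N$ disjoint copies of $B$.

Let $W_N$ equal $W_{\alpha\beta}$ on $V_\alpha\times V_\beta$. Let $u$ and $u^\circ$ be the vectors equal to $g_\alpha$ and $g^\circ_\alpha$ on $V_\alpha$.

**Lemma 3.4.** *For the trivial lift, $\Phi_{B_\ell,W_N}(u)=u$. There are also families $\mathcal L_N$, each containing at least half of the lifts, such that*
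$$\max_{\ell\in\mathcal L_N}|\Phi_{B_\ell,W_N}(u^\circ)-u^\circ|_1\to0\qquad(N\to\infty)$$
*whenever $\operatorname{Im}z\ge1+2\max_\alpha\sum_\beta|B_{\alpha\beta}|$.*

*Proof.* The first claim follows from (3.5).

In a uniformly random lift, a prescribed cycle of length $l<N$ is present with probability at most $(N-l)^{-l}$. So the expected number of $l$-cycles is bounded in $N$. Degrees are at most $m$. Hence there is $r_N\to\infty$ such that, in at least half of the lifts, all but $o(N)$ vertices are farther than $r_N$ from every cycle of length at most $r_N$.

Expand $\Phi_{B_\ell,W_N}(u^\circ)_i$ in powers of $B_\ell$, and the second formula in (3.5) in powers of the cover. In each series, the circuits of length $l$ contribute at most $2^{-l}$. At a vertex $i$ as above, circuits of length at most $r_N$ trace trees, so the two series agree up to that order. The remaining $o(N)$ coordinates are bounded. ∎

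## 4 Proofs of Theorem 2.1 and Corollary 2.1

Call a sequence of events *negligible* if, for every $K$, its probability is at most $e^{-Knd}$ for all large $n$. Since $d\to\infty$, a union of $e^{O(n)}$ uniformly negligible events is negligible.

For a matrix $H$, let $H^{\circ2}$ be its entrywise square. Let $H_T$ be $H$ with all rows and columns outside $T$ set to zero. We use the standard bound $(e\lambda/x)^x$ for the probability that a sum of independent indicators, with mean at most $\lambda$, is at least $x\ge\lambda$.

The first lemma is a variant of the one-row estimate in [2].

**Lemma 4.1.** *Fix $M,C,\varepsilon,K>0$, and let $n$ be large. Let $y\in\mathbb R^n$ have independent coordinates with $|y_j|\le M/\sqrt d$ and $\mathbb P(y_j\ne0)\le2p$. Then for every complex vector $v$ and complex matrix $H$ of norm at most $C$,*
$$\mathbb P(|v^{\mathsf T}y|>\varepsilon)\le e^{-Kd},\qquad\mathbb P\Big(\Big|\sum_{j\ne k}H_{jk}y_jy_k\Big|>\varepsilon,\ \|y\|^2\le C\Big)\le e^{-Kd}.$$

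*Proof.* For the first bound we may assume $\|v\|\le1$. Choose $\kappa$ so that $y$ has more than $\kappa d$ nonzero coordinates with probability at most $e^{-(K+1)d}$. Let
$$J=\{j:|v_j|>\varepsilon/(2\kappa M\sqrt d)\},$$
so that $|J|=O(d)$.

Outside that exceptional event, the coordinates not in $J$ contribute at most $\varepsilon/2$ to $|v^{\mathsf T}y|$. Those in $J$ contribute at most $\|y_J\|$. This exceeds $\varepsilon/2$ only if at least $cd$ of them are nonzero, where $c=\varepsilon^2/(4M^2)$. That has probability at most $(2ep|J|/(cd))^{cd}=(O(p))^{cd}$. Since $p\to0$, the first bound follows.

For the second bound, let $J$ be a uniformly random subset. Then
$$\sum_{j\ne k}H_{jk}y_jy_k=4\,\mathbb E_J\big[y_J^{\mathsf T}Hy_{J^c}\big].$$
When $\|y\|^2\le C$, the bracket has modulus at most $C^2$. On the event in question it therefore exceeds $\varepsilon/8$ in modulus for a fraction at least $\varepsilon/(8C^2)$ of the sets $J$. For fixed $J$, condition on $y_{J^c}$ and apply the first bound with $v=Hy_{J^c}$, and with $K+1$ in place of $K$. Markov's inequality completes the proof. ∎

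The next lemma is the main estimate. It allows an arbitrary matrix $B$, and it needs no relation between $d$ and $\log n$.

**Lemma 4.2.** *Fix $M,C,R,\varepsilon>0$. Let $B$ and $Y$ be real symmetric $n\times n$ matrices with zero diagonal. Suppose $B$ is deterministic with $\operatorname{Tr}B^2\le Rn$. Suppose $Y$ has independent entries above the diagonal, with $|Y_{ij}|\le M/\sqrt d$ and $\mathbb P(Y_{ij}\ne0)\le2p$. Let $\mathcal R$ be the event that every row of $Y$ has squared norm at most $C$. Then*
$$\mathcal R\cap\big\{\rho(\mu_{B+Y},\mu_{B,nY^{\circ2}})>\varepsilon\big\}$$
*is negligible, uniformly in $B$ and in the law of $Y$.*

*Proof.* Fix $z$. Let $G=(z-B-Y)^{-1}$, let $u$ be its diagonal, and let $\Phi=\Phi_{B,nY^{\circ2}}$. Fix a small $\gamma>0$. Constants $C'$ below depend only on $C$ and $z$. By Lemma 3.2, it suffices to show that $|u-\Phi(u)|_1\le C'\sqrt\gamma$ on $\mathcal R$, outside a negligible event.

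**Step 1: a deterministic test matrix.** Let $\Sigma$ be the diagonal matrix with entries $\Sigma_i=\sum_jY_{ij}^2G_{jj}$. Then
$$G-(z-B-\Sigma)^{-1}=(z-B-\Sigma)^{-1}(Y-\Sigma)G .$$
Multiply by a suitable diagonal unitary matrix $U$ and take the trace. This gives
$$|u-\Phi(u)|_1\le\frac1n\sum_i\Delta_i(Y),\qquad\Delta_i(Y)=\big|[(Y-\Sigma)GF]_{ii}\big|,$$
with $F=U(z-B-\Sigma)^{-1}$.

On $\mathcal R$ we have $|\Sigma_i|\le C/\eta$ and $\operatorname{Im}\Sigma_i\le0$. Discretising the diagonals of $U$ and $\Sigma$ produces a deterministic $\gamma$-net, in operator norm, of size $e^{O(n)}$ for the possible matrices $F$. On $\mathcal R$, each $\Delta_i$ is $C'$-Lipschitz in $F$.

It is therefore enough to bound $n^{-1}\sum_i\Delta_i(Y)$ for one deterministic $F$ with $\|F\|\le1/\eta$. From now on $\Delta_i$ is a function of the matrix $Y$ alone. On $\mathcal R$ it is at most $C'$.

**Step 2: one row.** For a set $J$, let $Y^J$ be $Y$ with the rows and columns in $J$ set to zero. Fix $i$. Let $y$ be the $i$th column of $Y$, let $v=Fe_i$, and let $G'=(z-B-Y^{\{i\}})^{-1}$. The identity $G=G'+G'(e_iy^{\mathsf T}+ye_i^{\mathsf T})G$ gives
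$$y^{\mathsf T}Gv=y^{\mathsf T}G'v+(y^{\mathsf T}G'e_i)(y^{\mathsf T}Gv)+(y^{\mathsf T}G'y)(e_i^{\mathsf T}Gv).$$

The matrix $G-G'$ has rank at most two and norm at most $2/\eta$. Hence
$$\sum_jy_j^2|G_{jj}-G'_{jj}|\le\frac{4M^2}{\eta d}.$$
Since $\Delta_i=|y^{\mathsf T}Gv-\Sigma_ie_i^{\mathsf T}Gv|$, it follows that when $\|y\|^2\le C$,
$$\Delta_i\le C'\Big(|y^{\mathsf T}G'v|+|y^{\mathsf T}G'e_i|+\Big|\sum_{j\ne k}G'_{jk}y_jy_k\Big|+\frac{M^2}d\Big).$$
The vector $y$ is independent of $G'$. By Lemma 4.1, for every $K$ and all large $n$,
$$\mathbb P\big(\Delta_i(Y)>\gamma,\ \|y\|^2\le C\ \big|\ Y^{\{i\}}\big)\le e^{-Kd}.\tag{4.1}$$

**Step 3: rows exposed in random order.** Put $q=\lfloor\gamma n\rfloor$. Fix distinct indices $i_1,\dots,i_q$, and let $J_l=\{i_{l+1},\dots,i_q\}$ for $0\le l\le q$. Call $l\ge1$ *bad* if $\Delta_{i_l}(Y^{J_l})>\gamma$ and row $i_l$ of $Y^{J_l}$ has squared norm at most $C$.

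The matrices $Y^{J_l}$ generate an increasing filtration, and each satisfies the hypotheses on $Y$. By (4.1), the conditional probability that $l$ is bad, given $Y^{J_{l-1}}$, is at most $e^{-Kd}$. So the probability of at least $\gamma q$ bad values is at most $2^qe^{-K\gamma qd}$. As $K$ is arbitrary, this event is negligible.

By Markov's inequality, outside a negligible event at most a fraction $\gamma$ of all tuples have $\gamma q$ or more bad values. If $\mathcal R$ also holds, the average of $\Delta_{i_l}(Y^{J_l})$ over all tuples and all $l$ is at most $C'\gamma$.

For a uniformly random tuple, $i_l$ is uniform on the complement of $J_l$, given $J_l$. Also $\Delta_i(Y^J)=0$ for $i\in J$. Hence there is a set $J$ with $|J|\le\gamma n$ and
$$\frac1n\sum_i\Delta_i(Y^J)\le C'\gamma .\tag{4.2}$$

**Step 4: restoring the rows in $J$.** Let $G^J$ and $\Sigma^J$ be built from $Y^J$. On $\mathcal R$ we have $\|Y\|_{\rm HS}^2\le Cn$ and $\|Y-Y^J\|_{\rm HS}^2\le2C\gamma n$. The resolvent identity gives $\|G-G^J\|_{\rm HS}\le C'\sqrt{\gamma n}$. Further,
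$$\sum_i|\Sigma_i-\Sigma_i^J|\le\eta^{-1}\|Y-Y^J\|_{\rm HS}^2+C\sum_j|G_{jj}-G^J_{jj}|\le C'n\sqrt\gamma .$$
Using $\|HH'\|_{\rm tr}\le\|H\|_{\rm HS}\|H'\|_{\rm HS}$, we obtain
$$\big\|(Y-\Sigma)GF-(Y^J-\Sigma^J)G^JF\big\|_{\rm tr}\le C'n\sqrt\gamma .$$
Together with (4.2), this gives $n^{-1}\sum_i\Delta_i(Y)\le C'\sqrt\gamma$. ∎

For $M>0$, write $X=\hat B+Y$, where $\hat B$ keeps the entries with $|A_{ij}|>M$ and $Y$ keeps the others. Conditionally on $\hat B$, the matrix $Y$ satisfies the hypotheses of Lemma 4.2. So does $Y_T$ for each fixed set $T$.

**Lemma 4.3.** *Fix $k$, $M$, $x$ and $a'\in(0,a)$, and put $\tau=\mathbb E[e^{a'A^2};|A|>M]$. Let $W=nY^{\circ2}$. The probability that some partition into at most $k$ parts satisfies*
$$\frac1{2n^2}\sum_{i,j}h(\overline W_{ij})+\frac{a'}{2n}\operatorname{Tr}\hat B^2\ge x$$
*is at most $\exp(-nd\,(x-\tau/2-o(1)))$.*

*Proof.* For large $n$, the entries of $\overline W$ lie in $[0,M^2n]$. We first find a set $\Theta_n$, of size polynomial in $n$, such that on this interval
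$$h(w)\le\max_{\theta\in\Theta_n}\{\theta w-L(\theta)\}+2/n .$$
For each $w_0$ in the interval with $nh(w_0)\in\mathbb Z$, choose $\theta$ with $\theta(w_0-1)\ge0$ and $\theta w_0-L(\theta)\ge h(w_0)-1/n$. For $w_0=1$ take $\theta=0$. By (2.1) there are polynomially many such points. For general $w$, use the nearest $w_0$ lying between $w$ and $1$.

Fix a partition, and a symmetric matrix $(\theta_{ij})$ with values in $\Theta_n$ that is constant on each product of two parts. For $i<j$,
$$\mathbb E\exp\big(d\theta_{ij}Y_{ij}^2+da'\hat B_{ij}^2\big)\le1+p\,(L(\theta_{ij})+\tau).$$
Multiply over $i<j$, and use $L\ge-1$ to insert the diagonal terms. This gives
$$\mathbb E\exp\Big(nd\Big[\frac1{2n^2}\sum_{i,j}\big(\theta_{ij}\overline W_{ij}-L(\theta_{ij})\big)+\frac{a'}{2n}\operatorname{Tr}\hat B^2\Big]\Big)\le e^{nd\tau/2+d}.$$
Now apply Markov's inequality, and a union bound over the $k^n|\Theta_n|^{k^2}=e^{o(nd)}$ choices. ∎

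### Proof of Theorem 2.1

**Step 1: exponential tightness.** For $0<\theta<a$, Markov's inequality gives
$$\mathbb P(\operatorname{Tr}X^2>Rn)\le\exp\big(-nd\,(\theta R-L(\theta))/2\big).\tag{4.3}$$
The laws with $\beta_2\le R$ form a compact set. By [7, Lemma 1.2.18], it therefore suffices to prove upper and lower bounds for small balls. The rate functions are good by (3.3).

**Step 2: the upper bound with $I$.** Fix $\mu$ and $0\le c<I(\mu)$. Choose $\varepsilon\in(0,1)$ such that every model with $\rho(\mu_{B,W},\mu)\le6\varepsilon$ costs more than $c+2\varepsilon$. We show that
$$\mathbb P\big(\rho(\mu_X,\mu)<\varepsilon\big)\le3e^{-cnd}\quad\text{for large }n.\tag{4.4}$$

Choose parameters in the following order.

- Choose $R$ so that (4.3) is at most $e^{-cnd}$, and put $C=4R/\varepsilon$.
- If $a<\infty$, choose $a'\in(0,a)$ with $(a-a')R\le\varepsilon$, and put $B^*=\hat B$.
- If $a=\infty$, put $a'=2(c+1)/\varepsilon^2$ and $B^*=0$.
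- Choose $M$ so that $\tau\le\varepsilon$ in Lemma 4.3, and take $k$ from Lemma 3.3.

We discard three events. The first is $\{\operatorname{Tr}X^2>Rn\}$. The second is the event of Lemma 4.3, with $2k$ parts and $x=c+\varepsilon$. The third is that, for some set $T$, the event of Lemma 4.2 occurs for the pair $(B^*_T,Y_T)$. On $\{\operatorname{Tr}\hat B^2\le Rn\}$ the third event is negligible, as one sees by conditioning on $\hat B$ and summing over the $2^n$ sets $T$. The total discarded probability is at most $3e^{-cnd}$.

Suppose none of these events occurs. Let $T$ be any set of rows of $X$, each of squared norm at most $C$, with $|T^c|\le\varepsilon n/2$. Such a set exists, because at most $\varepsilon n/4$ rows have larger norm.

By (3.1), $\rho(\mu_X,\mu_{X_T})\le\varepsilon$. When $a=\infty$, the failure of the second event gives $\operatorname{Tr}\hat B^2\le\varepsilon^2n$. So in both cases $\rho(\mu_{X_T},\mu_{B^*_T+Y_T})\le\varepsilon$.

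Since the third event fails, $\mu_{B_T^*+Y_T}$ is within $\varepsilon$ of the law of the model $(B^*_T,W_T)$, where $W=nY^{\circ2}$. Apply Lemma 3.3 to this model, and refine the resulting partition by $\{T,T^c\}$. For the refined partition, the average of $W_T$ is $(\overline W)_T$. Thus
$$\rho\big(\mu_X,\mu_{B^*_T,(\overline W)_T}\big)\le4\varepsilon .\tag{4.5}$$

Passing from $\overline W$ to $(\overline W)_T$ sets at most $\varepsilon n^2$ entries to zero, and $0\le h(0)\le1$. Since the second event fails,
$$\operatorname{cost}\big(B^*_T,(\overline W)_T\big)\le(c+\varepsilon)+\frac\varepsilon2+\frac\varepsilon2 .\tag{4.6}$$
By the choice of $\varepsilon$, (4.5) and (4.6) exclude $\rho(\mu_X,\mu)<\varepsilon$. This proves (4.4).

**Step 3: the upper bound with $I^\circ$ when $d=o(\log n)$.** Repeat Step 2 with $c<I^\circ(\mu)$, choosing $\varepsilon$ in terms of the laws $\mu^\circ_{B,W}$. Take $r$ from Lemma 3.1, and put $s=\lceil\varepsilon n/(4r)\rceil$.

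The probability that the graph $(\xi_{ij})$ contains $s$ vertex-disjoint cycles of length at most $r$ is at most
$$(rd^r)^s/s!=\exp\big(-(1+o(1))\,s\log n\big).$$
This event is negligible because $d=o(\log n)$, and we include it in the third discarded event.

A maximal family of such cycles then covers at most $\varepsilon n/4$ vertices, and it meets every cycle of length at most $r$. Choose $T$ to avoid these vertices as well as the rows of large norm. The model in (4.5) now satisfies the hypotheses of Lemma 3.1. Its law $\mu^\circ$ is therefore within $5\varepsilon$ of $\mu_X$, and (4.4) follows as before.

**Step 4: planting the large entries.** We turn to the lower bounds. Fix a model $(B,W)$ of size $m$ and finite cost, where $B$ has $b$ edges. We treat two cases together.

- *Case 1.* The target is $\nu=\mu^\circ_{B,W}$, and $\ell$ ranges over the family $\mathcal L_N$ of Lemma 3.4.
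- *Case 2.* We assume $d/\log n\to\infty$. The target is $\nu=\mu_{B,W}$, and $\ell$ is the trivial lift.

By the definitions of $I^\circ$ and $I$, it suffices to prove that for every $\varepsilon>0$,
$$\liminf_n\frac1{nd}\log\mathbb P\big(\rho(\mu_X,\nu)<4\varepsilon\big)\ge-\operatorname{cost}(B,W).\tag{4.7}$$
We may assume $n=mN$. Indeed, deleting fewer than $m$ rows and columns changes the ESD by $O(1/n)$, and below we use only $d\sim np$.

Choose $\gamma>0$ with $\gamma^2\operatorname{Tr}B^2\le m\varepsilon^2$. Let $\mathcal A_\ell$ be the event that $\hat B$ has the same support as $B_\ell$, and that $\hat B_{ij}/(B_\ell)_{ij}\in[1,1+\gamma]$ on this support. These events are disjoint.

If $B\ne0$, then $a<\infty$, and Assumption A gives
$$\mathbb P\big(t\le\pm A\le(1+\gamma)t\big)=e^{-(a+o(1))t^2}.$$
Consequently, uniformly in $\ell$,
$$\mathbb P(\mathcal A_\ell)\ge p^{Nb}\exp\Big(-nd\Big[\frac a{2m}\operatorname{Tr}B^2+\mathbb P(|A|>M)+o(1)\Big]\Big).$$

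In Case 1, summing over $\ell$ absorbs the factor $p^{Nb}$, because $(N!)^bp^{Nb}\ge(Np/e)^{Nb}\ge1$ for large $n$. In Case 2, $p^{Nb}\ge n^{-Nb}=e^{-o(nd)}$. In both cases,
$$\mathbb P\Big(\bigcup_\ell\mathcal A_\ell\Big)\ge\exp\Big(-nd\Big[\frac a{2m}\operatorname{Tr}B^2+\mathbb P(|A|>M)+o(1)\Big]\Big).\tag{4.8}$$

**Step 5: tilting the small entries.** Take $M$ large. Put $L_M(\theta)=\mathbb E[e^{\theta A^2}-1;|A|\le M]$, and let $h_M$ be its Legendre transform. We claim that
$$\limsup_{M\to\infty}h_M(w)\le h(w)\qquad(w\ge0).\tag{4.9}$$
For $w=0$ this is immediate. For $w>0$, the functions $\tilde L_M(\theta)=\mathbb E[e^{\theta A^2};|A|\le M]-1$ satisfy $\tilde L_M\le L_M$ and increase to $L$. For each $\delta>0$, the compact sets $\{\theta:\theta w-\tilde L_M(\theta)\ge h(w)+\delta\}$ decrease and have empty intersection. They are therefore eventually empty, which proves (4.9).

Condition on a value of $\hat B$ for which $\mathcal A_\ell$ holds. All estimates below are uniform in this value and in $\ell$. Off the support of $B_\ell$,
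$$\mathbb E\big[e^{\theta dY_{ij}^2}\mid\hat B\big]=1+p'L_M(\theta),\qquad\text{where }p'\sim p .$$

Choose $\theta_{\alpha\beta}$ with $L_M'(\theta_{\alpha\beta})=W_{\alpha\beta}$. Define a product law $Q$ by tilting each such entry in $V_\alpha\times V_\beta$ by $\exp(\theta_{\alpha\beta}dY_{ij}^2)$. If $W_{\alpha\beta}=0$, condition the entry to vanish instead.

Under $Q$, the variable $dY_{ij}^2$ has mean $p(W_{\alpha\beta}+o(1))$. The relative entropy of one entry is $p(h_M(W_{\alpha\beta})+o(1))$. So the total relative entropy of $Q$, with respect to $\mathbb P(\cdot\mid\hat B)$, is
$$\mathcal H=nd\Big[\frac1{2m^2}\sum_{\alpha,\beta}h_M(W_{\alpha\beta})+o(1)\Big].$$

For $i\in V_\alpha$, put $D_{i\beta}=\sum_{j\in V_\beta}Y_{ij}^2-W_{\alpha\beta}/m$. Under $Q$ this has mean $o(1)$ and variance $O(1/d)$. Hence, for some $\kappa_n\to0$, the event
$$E=\Big\{\sum_{i,\beta}D_{i\beta}^2\le\kappa_nn\Big\}$$
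has $Q(E)\to1$. The entropy inequality $\mathcal H\ge-Q(E)\log\mathbb P(E\mid\hat B)-\log2$ now gives
$$\mathbb P(E\mid\hat B)\ge\exp\Big(-nd\Big[\frac1{2m^2}\sum_{\alpha,\beta}h_M(W_{\alpha\beta})+o(1)\Big]\Big).\tag{4.10}$$

**Step 6: identifying the spectrum.** On $E$, let $T=\{i:\max_\beta|D_{i\beta}|\le1\}$. Then $|T^c|\le\kappa_nn$, and the rows of $Y_T$ have squared norm at most $C:=m+\max W_{\alpha\beta}$. By the Cauchy–Schwarz inequality, $\sum_{i\notin T}\sum_jY_{ij}^2=o(n)$. It follows that
$$\big|Y_T^{\circ2}v-W_Nv/n\big|_1=o(1)$$
for every bounded vector $v$ that is constant on each class.

Take $v=u^\circ$ in Case 1 and $v=u$ in Case 2. The average of its coordinates is $s_\nu(z)$. By Lemma 3.4 and (3.4), whenever $\operatorname{Im}z$ is as large as Lemma 3.4 requires,
$$\big|v-\Phi_{B_\ell,nY_T^{\circ2}}(v)\big|_1=o(1).$$
Lemma 3.2 then gives $\rho(\nu,\mu_{B_\ell,nY_T^{\circ2}})\le\varepsilon$ for large $n$.

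Apply Lemma 4.2 to $(B_\ell,Y_T)$, with a union bound over $T$. Outside a conditionally negligible event, which does not affect (4.10), we get $\rho(\nu,\mu_{B_\ell+Y_T})\le2\varepsilon$. Finally, (3.1) and the choice of $\gamma$ give $\rho(\mu_X,\mu_{B_\ell+Y_T})\le\varepsilon+o(1)$.

Multiply (4.8) by (4.10), and let $M\to\infty$ using (4.9). This proves (4.7).

Step 2 and Case 1 give the last assertion of the theorem. They also give (a), since $I=I^\circ=I_{\rm prof}$ when $a=\infty$. Step 3 and Case 1 give (b). Step 2 and Case 2 give (c). ∎

### Proof of Corollary 2.1

(i), (ii). By (3.3), models of bounded cost have bounded second moments. Their laws are centred, and the laws $\mu^\circ_{B,W}$ are symmetric. These properties pass to weak limits, which proves necessity.

Conversely, let $\mu$ be centred with finite variance. Let $\lambda_1,\dots,\lambda_m$ be the averages of its quantile function over $m$ equal intervals. Their empirical law tends to $\mu$, is centred, and has second moment at most $\beta_2(\mu)$.

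By the Schur–Horn theorem, some real symmetric $B$ with zero diagonal has these eigenvalues. Then $\mu_{B,0}=\mu_B$, and the cost is at most $\frac12+\frac a2\beta_2(\mu)$. If $\mu$ is symmetric and $m$ is even, we can take $B$ to be a weighted matching. In that case $\mu^\circ_{B,0}=\mu_B$ as well.

(iii). Let $B=0$ and $z=\mathrm i\eta$. Then $g_j=-\mathrm iv_j$ with $v_j>0$, and (3.5) reads $1/v_j=\eta+(Wv/m)_j$. Write $\bar v$ for the average of the $v_j$. We get
$$1-\eta\bar v=m^{-2}\sum_{j,k}v_jW_{jk}v_k .$$

At most $m\bar v/\sqrt\eta$ indices have $v_j>\sqrt\eta$, and $v_j(Wv/m)_j\le1$ for every $j$. Separating the terms that involve these indices gives
$$1\le\eta\bar v+2\bar v/\sqrt\eta+\eta\,\beta_2(\mu_{0,W}).$$

Suppose $\mu_{0,W}\to\frac12\delta_{-1}+\frac12\delta_1$ along models of bounded cost. Their second moments are then at most some $R$, and $\bar v\to\eta/(1+\eta^2)$. Hence $1\le\eta^2+2\sqrt\eta+\eta R$ for every $\eta>0$. This is false for small $\eta$.

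(iv). The model $B=0$, $W\equiv t$ has law $\sigma_t$ and cost $h(t)/2$. The matching lower bound follows from (3.3), because $\beta_2$ is lower semicontinuous and $h$ increases on $[1,\infty)$. ∎

## 5 Discussion

### 5.1 Results 1.3 and 1.4: bounded weights

The function $I_{\rm prof}$ does not depend on $p$. Under the hypotheses of Result 1.4, both $I_{\rm prof}$ and $I_L$ are rate functions for the same sequence, so they are equal. Theorem 2.1(a) therefore shows that Augeri's formula holds whenever $p\to0$ and $np\to\infty$. This includes Erdős–Rényi adjacency matrices, and closes the gap between Results 1.3 and 1.4.

In [2], the condition $d\gg\log n$ is used to control many dependent rows at once, and to absorb a metric entropy of order $n\log n$. Lemmas 4.2 and 3.3 replace these two steps. They require union bounds over only $e^{O(n)}$ objects.

### 5.2 Result 1.2: large entries

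For $W\equiv1$, equation (3.5) gives $\mu_{B,W}=\mu_B\boxplus\sigma_1$. The construction in the proof of Corollary 2.1 then yields, for centred $\nu$,
$$I(\nu\boxplus\sigma_1)\le\frac a2\,\beta_2(\nu).$$
This is the mechanism of Result 1.2, now operating at speed $nd$.

Neither mechanism can be omitted. Parts (i) and (iii) of Corollary 2.1 exhibit a law that is reached at finite cost with large entries, but not by profiles alone. On the other hand, take Gaussian weights and $t>1$. Then
$$I(\sigma_t)=I^\circ(\sigma_t)=\frac t4-\frac34t^{1/3}+\frac12<\frac{t-1}4,$$
and the right side is the least cost of reaching $\sigma_t$ with $W\equiv1$. This confirms the coexistence predicted in [2].

### 5.3 Result 1.1: special symmetric words

Formula (3.2) has the same index set as the moment formula of [6]. For $d\ll\log n$, the laws of finite rate are limits of laws with such moments, and so they are symmetric. The reason is that planting order $n$ disjoint short cycles costs order $n\log n$, which is too much at speed $nd$.

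For $d\gg\log n$ that cost is $o(nd)$. When the weights have Gaussian tails, words outside $SS(2k)$ then contribute, and skewed spectra become possible.

### 5.4 The remaining window

When $a<\infty$ and $d\asymp\log n$, the entropy of the network of large entries is of the same order as the speed. In this case we have proved only the upper bound with $I$ and the lower bound with $I^\circ$. Whether an LDP holds there is left open.

## References

[1] A. Amit and N. Linial. Random graph coverings I: general theory and graph connectivity. *Combinatorica* 22 (2002), 1–18.

[2] F. Augeri. Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices. arXiv:2401.11925.

[3] G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. *Probab. Theory Related Fields* 108 (1997), 517–542.

[4] C. Bordenave and P. Caputo. A large deviation principle for Wigner matrices without Gaussian tails. *Ann. Probab.* 42 (2014), 2454–2496.

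[5] C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. *Probab. Theory Related Fields* 163 (2015), 149–222.

[6] A. Bose, K. Saha, A. Sen and P. Sen. Random matrices with independent entries: beyond non-crossing partitions. arXiv:2103.09443.

[7] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[8] J. W. Helton, R. Rashidi Far and R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. *Int. Math. Res. Not.* (2007), rnm086.

[9] I. Zakharevich. A generalization of Wigner's law. *Comm. Math. Phys.* 268 (2006), 403–414.

[10] Y. Zhu. A graphon approach to limiting spectral distributions of Wigner-type matrices. *Random Structures Algorithms* 56 (2020), 251–279.
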